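\documentclass[12pt]{amsart}

\usepackage{amsfonts, amstext, amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}

\begin{document}

\title[]{Jones slopes and colored Jones degrees of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link can have arbitrarily many Jones slopes. Already for the trefoil together with its 2-braid axis, the quadratic growth rate of the degree of the colored Jones polynomial depends on the color modulo three. We also show that, when the components are colored independently, the degree can drop by an unbounded amount precisely on the solutions of any given Diophantine equation. It follows that the degree need not be piecewise quasi-polynomial, even up to a bounded error, and that it is undecidable whether it obeys a given quadratic formula.

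\bigskip

\noindent 2020 {\em Mathematics Classification:} 57K14, 57K16, 11U05.
\end{abstract}

\maketitle

\section{Introduction}
The degree of the colored Jones polynomial of a knot is a very regular function of the color. Its growth bounds the crossing number, and it is expected to record the slopes and Euler characteristics of essential surfaces \cite{FKP, ga-slope, KT}. Kalfagianni \cite{Kad} used it to characterize adequate knots, and Kalfagianni and Lee \cite{KL} later showed that the quadratic terms suffice for this purpose. It is noted in \cite{Kad} that the characterization extends to links, but that the relation between degrees and slopes is less developed for them. In this note we show that two basic features of the picture for knots, one observed and one proved, are lost on passing to links.

To state our results, let $L\subset S^3$ be a link with $\ell$ components, each with framing zero. Let $J_L(c)$ be its colored Jones polynomial, in the variable $t$, for the coloring $c=(c_1,\dots,c_\ell)$. We write $J_L(n)$ when every color is $n$, and we use $d_+$ and $d_-$ for the maximal and minimal degree in $t$. For a knot $K$, Garoufalidis \cite{ga-quasi} proved that
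$$4\,d_+[J_K(n)]=a(n)n^2+b(n)n+e(n)$$
for all large $n$, where $a,b,e$ are periodic functions. The values of $a$ are the (maximal) {\em Jones slopes} of $K$. In general we let $js_L$ and $js_L^*$ be the sets of cluster points of $4n^{-2}d_+[J_L(n)]$ and $4n^{-2}d_-[J_L(n)]$.

The Slope Conjecture \cite{ga-slope} and the results of \cite{Kad} are phrased so as to allow $js_K$ to have several elements. However, it has just one in all the examples discussed in \cite{ga-slope}, and Kalfagianni \cite[Section 2]{Krem} points out that no knot with more is known. Our first result is that links can have more.

\begin{theorem}\label{slopes}
For $p\geq 3$ odd, let $L_p$ be the union of the closed $2$-braid $\sigma_1^p$ and its axis. Then
$$js_{L_p}=\Big\{\,4,\ \ 2p+\frac 2p\,\Big\}\qquad {\rm and}\qquad js^*_{L_p}=\{-4\}.$$
The slope $4$ occurs along the multiples of $p$, and the slope $2p+2/p$ occurs along the remaining colors.
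\end{theorem}

The two slopes correspond to different essential surfaces: a Seifert surface and a collection of annuli (see Remark \ref{surfaces}). Thus the surface selected by the colored Jones polynomial can depend on the color. Notice also that, along the multiples of $p$, the degree span grows at a rate that is independent of $p$.

\begin{corollary}\label{many}
For every $k\geq 1$ there is a non-split link $L$ with $k+1$ components such that $js_L$ has exactly $2^k$ elements.
\end{corollary}

Next we let the colors vary independently. The natural analogue of Garoufalidis' theorem would say that $d_+[J_L(c)]$ is a piecewise quadratic quasi-polynomial in $c$; see Definition \ref{pqp}. Our second result shows that the degree can instead encode an arbitrary Diophantine equation. Let $\NN=\{0,1,2,\dots\}$, and for $x\in \NN^r$ let $\abs{x}=x_1+\dots+x_r$. An {\em affine family of colorings} of $L$ is a map $c:\NN^r\to \ZZ_{>0}^{\ell}$ whose coordinates are polynomials of degree at most one with integer coefficients.

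\begin{theorem}\label{dio}
For every $P\in \ZZ[x_1,\dots,x_r]$ one can construct a link $L$, an affine family of colorings $c$ of $L$, and a quadratic polynomial $Q$, such that for all $x\in\NN^r$ we have
\begin{align*}
d_+[J_L(c(x))]&=Q(x) && {\rm if}\ \ P(x)\neq 0,\\
d_+[J_L(c(x))]&<Q(x)-\abs{x} && {\rm if}\ \ P(x)=0.
\end{align*}
\end{theorem}

\begin{corollary}\label{wild}
\begin{enumerate}[(a)]
\item There is a link $L$ for which $d_+[J_L(c)]$ is not within bounded distance of any piecewise quasi-polynomial function of $c$.
\item There is a link $L$ for which no algorithm decides, given an affine family of colorings $c$ and a quadratic polynomial $Q$, whether $d_+[J_L(c(x))]=Q(x)$ for all $x$.
\end{enumerate}
\end{corollary}

Since the drop in Theorem \ref{dio} is at least linear, it affects the terms with which the Strong Slope Conjecture \cite{KT} is concerned. Suppose that $P$ is homogeneous and $v\in \NN^r$ is non-zero. Then the degree of the sequence $J_L(c(nv))$ has the same quadratic and linear terms in $n$ as $Q(nv)$ if and only if $v$ is not a point of the hypersurface $P=0$.

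All our links are obtained from unknots by cabling and connected sums, and the main ingredient of the proofs is the cabling formula of van der Veen \cite{Veen}. Smaller cancellations have been observed before: for some knots, such as $8_{20}$, the function $b$ is not constant \cite{ga-slope, KT}, and Lee and van der Veen \cite{LV} study cancellations in the degree for pretzel knots. The cancellation behind Theorem \ref{slopes} is the classical one that makes an odd theta series vanish. For Theorem \ref{dio} we use the idea, due to Shpilka \cite{Shpilka}, of writing an arbitrary polynomial as an elementary symmetric function of affine forms.

We emphasize that our results concern links only. We do not settle Kalfagianni's conjecture \cite[Conjecture 1.2]{Krem} that the degrees alone characterize alternating knots, and our method does not answer the following.

\begin{problem}
Decide whether there is a knot $K$ for which $js_K$ has more than one element.
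\end{problem}

The paper is organized as follows. In Section 2 we fix conventions and list the formulas that we need. In Section 3 we compute the degrees for $L_p$, and we deduce Theorem \ref{slopes} and Corollary \ref{many}. In Section 4 we prove a stronger version of Theorem \ref{dio}. In Section 5 we prove Corollary \ref{wild}.

\section{The colored Jones polynomial}
It is convenient to work with framed links. Given a framed link $L$, let $J_L(c)\in\ZZ[t^{\pm 1/4}]$ be its quantum $\mathfrak{sl}_2$ invariant, where the $i$-th component carries the irreducible representation of dimension $c_i$. It is normalized so that the $0$-framed unknot of color $n$ has value
$$[n]=\frac{t^{n/2}-t^{-n/2}}{t^{1/2}-t^{-1/2}}.$$
For $0$-framed knots this is the normalization of \cite{Kad, KT}. At $t=1$ the value of $J_L(c)$ is $c_1\cdots c_\ell$. In particular $J_L(c)\neq 0$, and so its degrees are defined.

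The next theorem collects known results. Parts (a)--(d) are standard; see \cite{KM, Li}. Part (e) is the two-strand case of \cite[Theorem 1]{Veen}, with $q=t^{-1}$.

\begin{theorem}\label{rules}
Let $K$ be a component of a framed link $L$. Fix the colors of the other components, and let $J(k)$ be the invariant of $L$ when $K$ has color $k$.
\begin{enumerate}[(a)]
\item Increasing the framing of $K$ by one multiplies $J(k)$ by $t^{-(k^2-1)/4}$.
\item Adding a $0$-framed meridian of $K$, of color $m$, multiplies $J(k)$ by $[km]/[k]$.
\item Let $L'$ be a colored framed link with invariant $J'$, and with a component of color $k$. The connected sum of $L$ and $L'$, along $K$ and that component, has invariant $J(k)J'/[k]$.
\item If $K$ is replaced by two parallel copies, of colors $a$ and $b$, the invariant becomes
$$J(\abs{a-b}+1)+J(\abs{a-b}+3)+\dots+J(a+b-1).$$
\item Let $p$ be odd. If $K$ is replaced by its two-strand cable with $p$ positive half twists, of color $n$, the invariant becomes
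$$\sum_{j=0}^{n-1}(-1)^{n-1-j}\,t^{-pj(j+1)/2}\,J(2j+1).$$
\end{enumerate}
Framings add under connected sum. Parallels and cables are taken with respect to the framing of $K$, and they are framed by the boundary of a tubular neighborhood of $K$. In particular, if $K$ has framing zero, the cable in {\rm (e)} has framing $2p$. \qed
\end{theorem}

\begin{define}
Let $L$ be a link with all framings zero. The cluster points of the sequences $4n^{-2}d_+[J_L(n)]$ and $4n^{-2}d_-[J_L(n)]$ form the sets $js_L$ and $js^*_L$, respectively. Their elements are the {\em Jones slopes} of $L$.
\end{define}

By Theorem \ref{rules}(a), a different choice of framings adds one and the same constant to all the Jones slopes. The same is true of the normalization by the writhe of an oriented diagram. Thus the number of Jones slopes does not depend on these conventions.

\section{Links with several Jones slopes}
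The following theorem gives the degrees for $L_p$ at all colors. It implies Theorem \ref{slopes} at once.

\begin{theorem}\label{exact}
Let $p\geq 3$ be odd, let $n\geq 1$, and let $\rho\in\{0,\dots,p-1\}$ be the residue of $n$ modulo $p$. Then
$$4\,d_+[J_{L_p}(n)]=
\begin{cases}
\Big(2p+\dfrac2p\Big)n^2-2(p+1)+\dfrac{2\rho(p-\rho)}{p} & {\rm if}\ \rho\neq 0,\\[3mm]
4n^2-2(p-1)n-2(p+1) & {\rm if}\ \rho=0,
\end{cases}$$
and
$$4\,d_-[J_{L_p}(n)]=-4n^2+2(p+1)n-2(p-1).$$
\end{theorem}

\begin{proof}
The link $L_p$ is obtained from the $0$-framed Hopf link by cabling one component. By parts (a), (b) and (e) of Theorem \ref{rules},
$$J_{L_p}(n)=t^{p(n^2-1)/2}\sum_{j=0}^{n-1}(-1)^{n-1-j}\,t^{-pj(j+1)/2}\,[(2j+1)n].$$
The substitution $j\mapsto -1-j$ preserves $j(j+1)$, and it changes the signs of $2j+1$ and $(-1)^j$. Hence
\begin{equation}\label{theta}
(t^{1/2}-t^{-1/2})\,J_{L_p}(n)=(-1)^{n-1}t^{p(n^2-1)/2}\sum_{j=-n}^{n-1}(-1)^j\,t^{E(j)},
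\end{equation}
where
$$E(j)=-\frac{pj(j+1)}2+\frac{(2j+1)n}2
=-\frac p2\Big(j+\frac12-\frac np\Big)^2+\frac{n^2}{2p}+\frac p8.$$
Let $E_+$ and $E_-$ be the maximal and minimal degree of the sum over $j$ in \eqref{theta}. Then
\begin{equation}\label{degE}
4\,d_\pm[J_{L_p}(n)]=2p(n^2-1)+4E_\pm\mp 2.
\end{equation}

In the range $-n\leq j\leq n-1$, the function $E$ attains its minimum only at $j=-n$. Thus
$$4E_-=4E(-n)=-2(p+2)n^2+2(p+1)n.$$

Suppose that $\rho\neq 0$. There is a unique integer $j$ for which $j+1/2$ is closest to $n/p$, namely $j=(n-\rho)/p$, and it lies in the range of summation. Thus
$$4E_+=-2p\Big(\frac12-\frac \rho p\Big)^2+\frac{2n^2}{p}+\frac p2
=\frac{2n^2}{p}+\frac{2\rho(p-\rho)}{p}.$$

Now suppose that $\rho=0$. The map $j\mapsto 2n/p-1-j$ is an involution of $\ZZ$ that preserves $E(j)$ and changes the parity of $j$. It takes the interval $2n/p-n\leq j\leq n-1$ to itself, so the terms in this interval cancel in pairs. The remaining terms are those with $-n\leq j\leq 2n/p-n-1$. This range is non-empty, and $E$ is strictly increasing on it. The involution takes its right endpoint to $n$. Thus
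$$4E_+=4E(n)=-2(p-2)n^2-2(p-1)n.$$

Substituting these three values in \eqref{degE} gives the result.
\end{proof}

\begin{remark}\label{surfaces}
Each of the three formulas in Theorem \ref{exact} has the form
$$sn^2+\frac{2\chi(S)}{\#S}\,n+O(1)$$
that the Strong Slope Conjecture prescribes for knots, with the usual change of sign in the linear term for $d_-$. Here $S$ is an essential surface that meets the meridian of each component $\#S$ times, and $s$ is the sum of its two boundary slopes.

To see this, note that the exterior of $L_p$ is Seifert fibered over an annulus with one cone point of order two. The fiber has slope $2p$ on the closed braid and slope $2/p$ on the axis. Take one vertical annulus joining the two boundary tori, together with $(p-1)/2$ copies of the cabling annulus. This surface has $\#S=p$, $s=2p+2/p$ and $\chi=0$. The two relative orientations of $L_p$ give horizontal Seifert surfaces, which meet a regular fiber $2p-2$ and $2p+2$ times. The base orbifold has Euler characteristic $-1/2$, so these surfaces have $(s,\chi)=(4,1-p)$ and $(-4,-1-p)$.
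\end{remark}

\begin{proof}[Proof of Corollary \ref{many}]
Choose distinct odd primes $p_1,\dots,p_k$, and let $L$ be the connected sum of $L_{p_1},\dots,L_{p_k}$ along their axes. Each of the $k$ closed braids links the common axis twice, so $L$ is non-split. By Theorem \ref{rules}(c),
$$J_L(n)=[n]^{1-k}\prod_{i=1}^k J_{L_{p_i}}(n).$$
For every subset $I\subset\{1,\dots,k\}$ there are infinitely many $n$ such that $I=\{i : p_i\nmid n\}$. By Theorem \ref{exact}, along these $n$ the sequence $4n^{-2}d_+[J_L(n)]$ converges to
$$4k+\sum_{i\in I}\Big(2p_i-4+\frac2{p_i}\Big).$$
In lowest terms this number has denominator $\prod_{i\in I}p_i$. Hence the $2^k$ limits are distinct.
\end{proof}

\section{Colored Jones polynomials and Diophantine equations}
Throughout this section we write $u=t^{-1}$. We will prove the following, which says that a long initial segment of the colored Jones polynomial can be made proportional to $P(x)$.

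\begin{theorem}\label{main}
For every $P\in\ZZ[x_1,\dots,x_r]$ one can construct a framed link $L$, an affine family of colorings $c$, a number $\kappa\in\frac12\ZZ$, and a series $\Phi\in\ZZ[[u]]$ with $\Phi(0)\neq0$, with the following property. For all $x\in\NN^r$ we have $t^{-\kappa}J_L(c(x))\in\ZZ[[u]]$, and
$$t^{-\kappa}J_L(c(x))\equiv P(x)\,\Phi(u)\pmod{u^{\abs{x}+1}}.$$
\end{theorem}

We first express $P$ as a finite difference of a product of linear factors. Then we build a link in which each linear factor, and the binomial weights of the difference, come from connected summands. The alternating signs come from a cabling.

\subsection*{A finite difference formula}
Choose an odd integer $d\geq 3$ with $d\geq\deg P$. Padding the monomials of $P$ with factors equal to $1$, we can write
$$P=\sum_{\mu=1}^h z_{\mu1}z_{\mu2}\cdots z_{\mu d},$$
where $h\geq 1$ and each $z_{\mu i}\in\ZZ[x_1,\dots,x_r]$ has degree at most one. Set
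$$M=2^dh,\qquad m=M-d,\qquad R=\abs{x}+1.$$
Thus $M$ is divisible by four, and $m$ is odd and positive. Fix an integer $B$ so large that $Z=BR$ satisfies
\begin{equation}\label{large}
Z\geq 8(R+m)\qquad{\rm and}\qquad Z\geq 2\sum_{i=1}^d\abs{z_{\mu i}(x)}
\end{equation}
for all $x\in\NN^r$ and all $\mu$.

Let $\nu$ range over the $M$ pairs $(\mu,\varepsilon)$ with $1\leq \mu\leq h$ and $\varepsilon\in\{\pm1\}^d$. Define
$$\sigma_\nu=\varepsilon_1\cdots\varepsilon_d,\qquad
y_\nu=Z+\frac12+\sum_{i=1}^d\varepsilon_iz_{\mu i}(x),\qquad
A(s)=\prod_\nu\,(y_\nu+\sigma_\nu s).$$
Then $y_\nu\in\ZZ+\frac12$, and $Z/2<y_\nu\leq (3Z+1)/2$. Let
$$D(e)=\sum_{i=0}^m(-1)^{m-i}\binom mi A\Big(e+i-\frac m2\Big)$$
be the $m$-th central difference of $A$.

\begin{lemma}\label{difference}
Let $C=2^d\,(d-1)!\,m!$. Then $D(e)-C\,P(x)$ is an odd function of $e$.
\end{lemma}

\begin{proof}
Exactly $M/2$ of the signs $\sigma_\nu$ are negative, and $M/2$ is even. Hence
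$$A(s)=s^M\prod_\nu\Big(1+\frac{\sigma_\nu y_\nu}{s}\Big)
=s^M\exp\Big(\sum_{a\geq1}\frac{(-1)^{a-1}\pi_a}{a}\,s^{-a}\Big),$$
as formal series in $s^{-1}$, where $\pi_a=\sum_\nu(\sigma_\nu y_\nu)^a$. For odd $a$ we have
$$\pi_a=\sum_{\mu}\sum_{\varepsilon}\varepsilon_1\cdots\varepsilon_d
\Big(Z+\frac12+\sum_i\varepsilon_iz_{\mu i}\Big)^a.$$
After expanding the power, only the terms in which every $\varepsilon_i z_{\mu i}$ has odd exponent survive the sum over $\varepsilon$. Thus $\pi_a=0$ for odd $a<d$, and $\pi_d=2^d\,d!\,P(x)$.

Since $M$ is even, it follows that the odd part of the polynomial $A$ has degree at most $M-d=m$, and that its coefficient of $s^m$ is $2^d(d-1)!\,P(x)$. The $m$-th central difference of the odd part is therefore the constant $C\,P(x)$. Since $m$ is odd, the $m$-th central difference of the even part is an odd function.
\end{proof}

\subsection*{The link}
Let $T_a$ be the framed link formed by $a$ parallel copies of the unknot with framing $+1$; this is the $(a,a)$ torus link. Set
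$$\gamma=4Z+\tfrac12,\qquad N=8Z+1,\qquad
\alpha_\nu=\gamma+\sigma_\nu\big(2Z+\tfrac12\big),\qquad
\beta_\nu=y_\nu+2Z+\tfrac12.$$
Note that $\alpha_\nu$ and $\beta_\nu$ are positive integers. Start with a $0$-framed unknot $U$, and modify it as follows.

\begin{enumerate}[(i)]
\item Add a $0$-framed meridian, of color $M+2$.
\item Add a meridian with framing $+2$, and replace it by two parallel copies, both of color $N$.
\item For each $\nu$, form the connected sum of $U$ with one component of a copy of $T_4$. Give the other three components the colors $2\alpha_\nu+1$, $\beta_\nu$, $\beta_\nu$.
\item Form the connected sum of $U$ with one component of $T_{m+2}$. Give another component the color $2\gamma+1$, and give the remaining $m$ components the color $2$.
\item Finally, replace $U$ by its two-strand cable with one positive half twist, of color $N$.
\end{enumerate}

The resulting framed link $L$ does not depend on $x$, and the colors above form an affine family $c(x)$.

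Suppose that $U$ has color $k=2j+1$ before step (v). Let $F_{\nu,j}$ and $W_j$ be the invariants of the summands in (iii) and (iv). By Theorem \ref{rules}, step (ii) multiplies the invariant by $G_j/[k]$, where
$$G_j=\sum_{i=0}^{N-1}t^{-2i(i+1)}\,[k(2i+1)].$$
Since $N$ is odd, Theorem \ref{rules} gives
$$J_L(c(x))=\sum_{j=0}^{N-1}(-1)^j\,t^{-j(j+1)/2}\,
\frac{[k(M+2)]}{[k]^{M+2}}\;G_j\,W_j\prod_\nu F_{\nu,j}.$$
We normalize the factors by setting
\begin{gather*}
g_j=(1-u)\,t^{-j(j+1)/2}G_j,\qquad w_j=(1-u)W_j,\qquad f_{\nu,j}=(1-u)F_{\nu,j},\\
\eta_j=\frac{1-u^{k(M+2)}}{(1-u^k)^{M+2}}\in\ZZ[[u]].
\end{gather*}
We have $[k(M+2)]/[k]^{M+2}=t^{(M+1)/2}(1-u)^{M+1}\eta_j$. Thus, with $\kappa=(M+1)/2$,
\begin{equation}\label{statesum}
t^{-\kappa}J_L(c(x))=\frac1{1-u}\sum_{j=0}^{N-1}(-1)^j\,\eta_j\,g_j\,w_j\prod_\nu f_{\nu,j}.
\end{equation}

\subsection*{The factors}
Consider the series
$$\vartheta(u)=\sum_{e\in\ZZ}u^{e^2}\qquad{\rm and}\qquad \psi(u)=\sum_{e\geq0}u^{e(e+1)/2},$$
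and the integers $\gamma_i=\gamma+i-m/2$, for $0\leq i\leq m$.

\begin{lemma}\label{factors}
For every $j\geq0$, the elements $g_j$, $w_j$ and $f_{\nu,j}$ lie in $\ZZ[u]$, and
\begin{equation}\label{window}
w_j\equiv\sum_{i=0}^m\binom mi u^{(j-\gamma_i)^2}\pmod{u^R}.
\end{equation}
If moreover $s=j-\gamma$ satisfies $\abs{s}\leq R+m$, then
\begin{equation}\label{near}
\eta_j\equiv1,\qquad g_j\equiv\psi(u),\qquad
f_{\nu,j}\equiv(y_\nu+\sigma_\nu s)\,\vartheta(u)\pmod{u^R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H(a,b)$ be the invariant of $T_2$ with colors $2a+1$ and $2b+1$. We have
$$(1-u)\,t^{-i(i+1)}[2i+1]=u^{i^2}-u^{(i+1)^2}.$$
So parts (a) and (d) of Theorem \ref{rules} give a telescoping sum, and
\begin{equation}\label{hopf}
(1-u)H(a,b)=u^{(a-b)^2}-u^{(a+b+1)^2}.
\end{equation}

To compute $W_j$, use Theorem \ref{rules}(d) to merge the $m$ components of color $2$, one at a time, with the component of color $2\gamma+1$. Since $2\gamma+1>m$, this produces the color $2\gamma_i+1$ with multiplicity $\binom mi$. Hence
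$$w_j=\sum_{i=0}^m\binom mi\Big(u^{(j-\gamma_i)^2}-u^{(j+\gamma_i+1)^2}\Big)\in\ZZ[u].$$
As $\gamma_i\geq R$, we obtain \eqref{window}.

To compute $F_{\nu,j}$, merge the colors $2j+1$ and $2\alpha_\nu+1$, and merge the two colors $\beta_\nu$. By \eqref{hopf},
\begin{equation}\label{fsum}
f_{\nu,j}=\sum_{a=\abs{j-\alpha_\nu}}^{j+\alpha_\nu}\ \sum_{b=0}^{\beta_\nu-1}
\Big(u^{(a-b)^2}-u^{(a+b+1)^2}\Big)\in\ZZ[u].
\end{equation}

For $g_j$, write $\tau(e)=e(e+1)/2$. We have the identities
\begin{align*}
-2i(i+1)+\tfrac12(2j+1)(2i+1)-\tau(j)&=\tfrac12-\tau(2i-j),\\
-2i(i+1)-\tfrac12(2j+1)(2i+1)-\tau(j)&=\tfrac12-\tau(2i+j+1).
\end{align*}
They give
\begin{equation}\label{gsum}
g_j=\sum_{i=0}^{N-1}\Big(u^{\tau(2i-j)}-u^{\tau(2i+j+1)}\Big)\in\ZZ[u].
\end{equation}

Now suppose that $\abs{s}\leq R+m$. By \eqref{large} we have $3Z\leq j\leq 5Z$. In particular $k\geq R$, and so $\eta_j\equiv1$.

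In \eqref{gsum} the subtracted terms vanish modulo $u^R$. The numbers $e=2i-j$ include all the integers of the parity of $j$ with $\abs{e}\leq R$, and we have $\tau(e)\geq R$ whenever $\abs{e}>R$. Thus $g_j$ is congruent to the sum of $u^{\tau(e)}$ over all integers $e$ of the parity of $j$. Since $\tau(e)=\tau(-1-e)$, that sum is $\psi(u)$ for either parity.

Finally consider \eqref{fsum}. We have
$$\abs{j-\alpha_\nu}=2Z+\tfrac12-\sigma_\nu s\geq R,$$
so the subtracted terms vanish modulo $u^R$. So do the terms with $\abs{a-b}>R$. Fix $e$ with $\abs{e}\leq R$. The pairs $(a,b)$ with $a-b=e$ correspond to the integers $b$ with
$$\abs{j-\alpha_\nu}-e\leq b\leq j+\alpha_\nu-e\qquad{\rm and}\qquad 0\leq b\leq\beta_\nu-1.$$
Here $\abs{j-\alpha_\nu}-e\geq0$. Also, since $\alpha_\nu\geq 2Z$ and $\beta_\nu-1\leq 7Z/2$, we have $j+\alpha_\nu-e\geq\beta_\nu-1$. So the number of such pairs is
$$\beta_\nu-\abs{j-\alpha_\nu}+e=y_\nu+\sigma_\nu s+e,$$
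which is positive by \eqref{large}. Hence
$$f_{\nu,j}\equiv\sum_{\abs{e}\leq R}(y_\nu+\sigma_\nu s+e)\,u^{e^2}
\equiv(y_\nu+\sigma_\nu s)\,\vartheta(u)\pmod{u^R}.\qedhere$$
\end{proof}

We are now ready to prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{factors}, all the factors in \eqref{statesum} lie in $\ZZ[[u]]$. Substitute \eqref{window} for $w_j$. Modulo $u^R$, only the pairs $(i,j)$ with $j=\gamma_i+e$ and $\abs{e}\leq R$ contribute. All these values of $j$ lie between $0$ and $N-1$. They have $s=j-\gamma=e+i-m/2$, so \eqref{near} applies to them. Moreover,
$$(-1)^{\gamma_i}=(-1)^{(m+1)/2}(-1)^{m-i}.$$
Therefore, modulo $u^R$, we have
$$t^{-\kappa}J_L(c(x))\equiv(-1)^{(m+1)/2}\,\frac{\psi(u)\,\vartheta(u)^M}{1-u}
\sum_{\abs{e}\leq R}(-1)^eu^{e^2}D(e).$$
The weights $(-1)^eu^{e^2}$ are even in $e$. So, by Lemma \ref{difference}, the last sum is congruent to $C\,P(x)\,\vartheta(-u)$. The theorem follows, with
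$$\Phi(u)=(-1)^{(m+1)/2}\,C\;\frac{\psi(u)\,\vartheta(u)^M\,\vartheta(-u)}{1-u}.$$
This series does not depend on $x$, and $\Phi(0)=\pm C\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dio}]
Take $L$, $c$ and $\kappa$ from Theorem \ref{main}. If $P(x)\neq0$, the invariant of the framed link has maximal degree $\kappa$. If $P(x)=0$, its maximal degree is at most $\kappa-\abs{x}-1$. Let $\phi_1,\dots,\phi_\ell$ be the framings of the components. By Theorem \ref{rules}(a), the same link with all framings zero satisfies the conclusion, with
$$Q(x)=\kappa+\frac14\sum_{i=1}^{\ell}\phi_i\,\big(c_i(x)^2-1\big).\qedhere$$
\end{proof}

\section{Quasi-polynomials and undecidability}
In this section we deduce Corollary \ref{wild}. We use the following notion, which puts no restriction on the degree.

\begin{define}\label{pqp}
A function $F:\ZZ_{>0}^\ell\to\QQ$ is a {\em piecewise quasi-polynomial} if its domain is a finite union of sets of the form $\Pi\cap\Lambda$, on each of which $F$ agrees with a polynomial. Here $\Pi$ is a closed convex rational polyhedron, and $\Lambda$ is a coset of a subgroup of finite index in $\ZZ^\ell$.
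\end{define}

\begin{proof}[Proof of Corollary \ref{wild}]
(a) Apply Theorem \ref{dio} to $P=x_2-x_1^2$, obtaining $L$, $c$ and $Q$. Suppose that a piecewise quasi-polynomial $F$ differs from the maximal degree of $J_L$ by at most $C_0$ at every coloring. Set $G(x)=F(c(x))-Q(x)$. Then
\begin{equation}\label{twocases}
\abs{G(x)}\leq C_0\ \ {\rm if}\ x_2\neq x_1^2,\qquad
G(x)<C_0-\abs{x}\ \ {\rm if}\ x_2=x_1^2.
\end{equation}
Since $c$ is affine, $\NN^2$ is a finite union of sets $\Pi\cap\Lambda$, as in Definition \ref{pqp}, on each of which $G$ is a polynomial. One of these sets contains infinitely many points $(a,a^2)$. Its polyhedron $\Pi$ is closed and convex, and the directions of these points converge to $(0,1)$. Hence $\Pi$ is carried into itself by translation by $(0,1)$.

Choose $\lambda>0$ such that $\Lambda$ is invariant under translation by $(0,\lambda)$. For each $(a,a^2)\in\Pi\cap\Lambda$, the points $(a,a^2+\lambda n)$, $n\in\NN$, all lie in $\Pi\cap\Lambda$. Thus $G(a,a^2+\lambda n)$ is a polynomial in $n$. By \eqref{twocases} it is bounded in absolute value by $C_0$ for $n\geq1$. So it is constant, and $\abs{G(a,a^2)}\leq C_0$. For large $a$ this contradicts \eqref{twocases}.

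(b) By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Davis}), there is a polynomial $P(a,x)\in\ZZ[a,x_1,\dots,x_r]$ for which no algorithm decides, given $a\in\NN$, whether $P(a,x)=0$ has a solution $x\in\NN^r$. Apply Theorem \ref{dio} to $P$, obtaining a single link $L$, together with $c$ and $Q$. For each $a$, the map $x\mapsto c(a,x)$ is an affine family of colorings of $L$. The equality $d_+[J_L(c(a,x))]=Q(a,x)$ holds for all $x\in\NN^r$ if and only if $P(a,x)=0$ has no solution. Hence it cannot be decided by an algorithm.
\end{proof}

\end{document}
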